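# P vs PSpace Dichotomy for the Quantified Constraint Satisfaction Problem on the Random Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schaefer classified both satisfiability and quantified satisfiability for Boolean constraints with constants. Bodirsky and Pinsker carried the first classification over to constraints on graphs, and we carry over the second. For every finite language that is first-order definable in the random graph and contains the edge and non-edge relations, the Quantified Constraint Satisfaction Problem is in P or PSpace-complete. Two concrete relations account for all the hardness. The dichotomy extends to random edge-coloured uniform hypergraphs and to all cores definable in the random graph.

## 1 Introduction

A *constraint language* $\Gamma$ is a finite set of relations on a common domain. The *Quantified Constraint Satisfaction Problem* $\mathrm{QCSP}(\Gamma)$ asks whether a given sentence $Q_1x_1\dots Q_nx_n\,\psi$ is true, where $Q_i\in\{\forall,\exists\}$ and $\psi$ is a conjunction of atoms over $\Gamma$. Allowing only existential quantifiers gives $\mathrm{CSP}(\Gamma)$. We view a sentence as a game in which the Existential Player (EP, she) tries to satisfy $\psi$ and the Universal Player (UP, he) tries to falsify it.

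### 1.1 Complexity of the QCSP

The first classification concerned two-element domains.

**Theorem 1 ([11]).** *Suppose $\Gamma$ is a language on $\{0,1\}$ containing both constants. Then $\mathrm{QCSP}(\Gamma)$ is in P if $\Gamma$ is Horn, dual Horn, bijunctive or affine, and is PSpace-complete otherwise.*

On larger finite domains, further classes such as coNP appear even in the presence of constants [14]. Every such problem is in $\Pi_2^P$ or PSpace-complete [13].

Much less is known on infinite domains. Languages definable in $(\mathbb Q;<)$ have partial classifications (see [10]). *Equality languages*, whose relations are Boolean combinations of equalities, are classified completely. Put
$$I(x,y,z)=(x=y\rightarrow y=z).$$
An equality language is *positive* if its relations can be defined without negation.

**Theorem 2 ([1, 15]).** *The problem $\mathrm{QCSP}(\{I\})$ on an infinite domain is PSpace-complete. For every equality language $\Gamma$, the problem $\mathrm{QCSP}(\Gamma)$ is in Logspace, NP-complete or PSpace-complete, and it is in Logspace or PSpace-complete if $\Gamma$ is not positive.*

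### 1.2 Constraints on graphs

Let $(V;E)$ be the countable random graph, and let $N(x,y)$ say that $x$ and $y$ are distinct and non-adjacent. A *graph language* is a language on $V$ whose relations are Boolean combinations of atoms $E(x,y)$ and $x=y$.

Bodirsky and Pinsker proved that the CSP of every graph language is in P or NP-complete [3]. This is known as Schaefer's theorem for graphs. Mottet, Nagy and Pinsker proved an analogue for uniform hypergraphs [9].

The quantified problem also has a finite meaning. A sentence holds in the random graph if and only if it holds in almost all finite graphs [5]. Deciding this for arbitrary first-order sentences is PSpace-complete [7]. To our knowledge, no classification of its conjunctive fragments was known beyond Theorem 2.

In a graph language, $E$ and $N$ play the role of the two Boolean constants. Thus the graph version of Theorem 1 is the following question, which we answer.

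**Question 1.** What is the complexity of $\mathrm{QCSP}(\Gamma)$ for a graph language $\Gamma$ containing $E$ and $N$?

## 2 Main Results

### 2.1 P vs PSpace dichotomy

We say that $\Gamma$ *q-defines* a relation if the relation is defined by a formula built from atoms over $\Gamma$ using $\wedge$, $\exists$ and $\forall$. Adding such a relation to $\Gamma$ does not change the complexity, since its definition can be substituted into any instance. Put
$$L(x,y,u,v)=\big(E(x,y)\wedge E(u,v)\big)\vee\big(N(x,y)\wedge N(u,v)\big).$$

**Theorem 3.** *Suppose $\Gamma$ is a graph language containing $E$ and $N$. If $\Gamma$ q-defines $I$ or $L$, then $\mathrm{QCSP}(\Gamma)$ is PSpace-complete. Otherwise it is in P.*

The border is very different from the Boolean one. The implication $E(x,y)\to E(u,v)$ has Horn, dual Horn and bijunctive form, yet together with $E$ and $N$ it q-defines $L$. Even the binary language $\{E,N,\neg E,\neg N\}$ is PSpace-complete (Section 4.2). On the other hand, the tractable side contains P-complete problems (Section 5.3).

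### 2.2 Coloured hypergraphs

We prove Theorem 3 in a more general setting. Fix $k\ge2$ and a finite set $C$ of at least two colours. A *colouring* of a set assigns a colour to each of its $k$-element subsets.

Let $\mathbb G=(V,\chi)$ be the countable coloured set with the *extension property*: for finite $X\subset V$, every colouring of a finite superset of $X$ that agrees with $\chi$ on $X$ embeds into $\mathbb G$ by a map fixing $X$. For $|C|=2$ this is the random $k$-uniform hypergraph.

The *type* of a tuple consists of the equalities among its entries and the colours of the $k$-sets of its entries. Tuples of the same type are related by an automorphism. A *language over $\mathbb G$* consists of relations that are unions of types; these are exactly the first-order definable relations. The language *contains all colours* if it contains the relation $\chi(x_1,\dots,x_k)=c$ for every $c\in C$. This relation is false on non-injective tuples.

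For an equivalence relation $\sigma$ on a set $D\subseteq C$, let $L_\sigma(P,Q)$ say that $P$ and $Q$ are injective $k$-tuples with $(\chi(P),\chi(Q))\in\sigma$.

**Theorem 4.** *Suppose $\Gamma$ is a language over $\mathbb G$ containing all colours.*

1. *If $\Gamma$ q-defines $I$, or q-defines $L_\sigma$ for some $\sigma$ with at least two classes, then $\mathrm{QCSP}(\Gamma)$ is PSpace-complete.*
2. *Otherwise $\mathrm{QCSP}(\Gamma)$ is in P.*

*Moreover, there is an algorithm that, given $\Gamma$, correctly outputs one of the verdicts "in P" and "PSpace-complete".*

Theorem 3 is the case $k=|C|=2$.

### 2.3 Cores

Call a graph language a *core* if every orbit of tuples under its automorphism group is definable from it using only $\wedge$, $\exists$ and equality. The longer name is *model-complete core*. By [2], a graph language is a core unless it has an endomorphism that is constant or maps $V$ injectively onto a clique or an independent set. A core need not define $E$ or $N$.

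**Theorem 5.** *Suppose a graph language $\Gamma$ is a core. Then $\mathrm{QCSP}(\Gamma)$ is in P or PSpace-complete.*

### 2.4 Idea of the proof

When the UP plays a vertex $x$ equal to an earlier vertex $a$, he identifies the pairs $\{z,x\}$ and $\{z,a\}$ for every later $z$. So if colours can be transmitted along a formula at all, he can open and close the connection by repeating vertices. Such switches are enough to run a reduction of Zhuk [13, Section 3].

If colours cannot be transmitted, an associated finite-domain CSP has obstructions of bounded size. Whether the EP can win while always playing new vertices then depends only on subsentences of bounded size.

It remains to understand when she must repeat a vertex. We show that, unless $I$ is q-definable, this is necessary only when the sentence forces some equality in every play. Such equalities can be found and eliminated one at a time.

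### 2.5 What remains open?

For the QCSP one cannot in general replace a language by its core, so our theorems do not cover all graph languages. By Theorem 2, the remaining ones include NP-complete cases.

**Question 2.** Which complexities occur for graph languages that are not cores?

### 2.6 Structure of the paper

Section 3 presents the hardness reduction. Section 4 derives Theorem 4 from five lemmas. Section 5 proves the three lemmas behind the algorithm. Section 6 proves the two hardness lemmas and Theorem 5.

## 3 A general hardness reduction

In this section $\Gamma$ is any language over $\mathbb G$.

Fix $m\ge2$. Suppose some injective $m$-tuples are declared *signals*, and each signal $P$ has a *label* $\lambda(P)$ in a finite set $\Lambda$. Both notions must depend only on the type. Together with two $2m$-ary relations $\mathrm{Copy}$ and $\mathrm{Diff}$, these data form a *wire* if:

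- **(W1)** $\mathrm{Copy}(P,Q)$ implies that $P$ and $Q$ are signals with the same label.
- **(W2)** For any signals $P,Q$ with the same label, $\mathrm{Copy}$ contains an injective tuple whose two halves have the types of $P$ and $Q$.
- **(W3)** For every finite $X\subset V$ and every $f\colon X\to\Lambda$, there is an $(m-1)$-tuple $\bar z$ such that $(\bar z,x)$ is a signal with label $f(x)$ for all $x\in X$.
- **(W4)** $\mathrm{Diff}$ is nonempty, and $\mathrm{Diff}(P,Q)$ implies that $P$ and $Q$ are signals with different labels.

Let $\mathrm{Eq}(P,Q)$ say that $P$ and $Q$ are signals with the same label.

**Lemma 6.** *Suppose $\Gamma$ q-defines the relations $\mathrm{Copy}$ and $\mathrm{Diff}$ of a wire. Then $\Gamma$ q-defines $\mathrm{Eq}$, and $\mathrm{QCSP}(\Gamma)$ is PSpace-hard.*

*Proof.* We claim that
$$\mathrm{Eq}(P,Q)=\exists F\,\exists F'\ \mathrm{Copy}(P,F)\wedge\mathrm{Copy}(F,F')\wedge\mathrm{Copy}(F',Q).$$
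One direction is (W1). For the other, take two disjoint new copies $F,F'$ of $P$. Use (W2) to colour the $k$-subsets of $P\cup F$ that meet both parts, and do the same for $F\cup F'$ and $F'\cup Q$. These three families of $k$-sets are disjoint, and each of their members contains a new vertex. So the extension property gives the required $F$ and $F'$.

Next define the switch
$$\mathrm{Sw}(x,a,P,Q)=\exists\bar z\ \mathrm{Eq}(P,(\bar z,x))\wedge\mathrm{Eq}((\bar z,a),Q).$$
By (W3), it holds exactly when $P,Q$ are signals and $x=a\rightarrow\lambda(P)=\lambda(Q)$.

The rest is the reduction from [13, Section 3], written with these switches. Take a quantified Boolean formula $Q_1x_1\dots Q_nx_n\,(t_1\vee\dots\vee t_s)$, where $s\geq1$ and each $t_j$ is a nonempty conjunction of literals. Evaluating such formulas is PSpace-hard.

Fix vertices $a_0\ne a_1$. A vertex represents $0$ if it is $a_0$, represents $1$ if it is $a_1$, and represents $*$ otherwise. The value $*$ falsifies no literal. Let $v_n(x_1,\dots,x_n)$ say that some $t_j$ has no falsified literal. Let $v_{i-1}$ be $v_i(\dots,0)\wedge v_i(\dots,1)$ if $Q_i=\forall$, and the corresponding disjunction if $Q_i=\exists$. Changing an argument to $*$ never turns $v_i$ from true to false, and $v_0$ is the value of the formula.

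We construct formulas $\varphi_i(P,Q)$, with additional free variables $a_0,a_1,x_1,\dots,x_i$, such that
$$\varphi_i(P,Q)\iff P,Q\text{ are signals, and }\lambda(P)=\lambda(Q)\text{ or }v_i\text{ holds}.\tag{1}$$

For $\varphi_n$, put $P_0=P$ and $P_s=Q$, and quantify $P_1,\dots,P_{s-1}$ existentially. For each literal of $t_j$ that is falsified by $x_i=\beta$, include $\mathrm{Sw}(x_i,a_\beta,P_{j-1},P_j)$. The label can change between $P_{j-1}$ and $P_j$ exactly when $t_j$ has no falsified literal, so (1) holds.

If $Q_i=\forall$, put $\varphi_{i-1}=\forall x_i\,\varphi_i$. Since $v_i(\dots,0)$ implies $v_i(\dots,*)$, this satisfies (1).

If $Q_i=\exists$, put
$$\varphi_{i-1}(P,Q)=\exists S\,\forall x_i\,\exists S'\ \varphi_i(S',S)\wedge\mathrm{Sw}(x_i,a_0,P,S')\wedge\mathrm{Sw}(x_i,a_1,Q,S').$$
If $x_i$ represents $*$, the EP can take $S'=S$. The other two values of $x_i$ require
$$\big(\lambda(P)=\lambda(S)\vee v_i(\dots,0)\big)\wedge\big(\lambda(Q)=\lambda(S)\vee v_i(\dots,1)\big).$$
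Such an $S$ exists if and only if $\lambda(P)=\lambda(Q)$ or $v_{i-1}$ holds. Hence (1) holds again.

Finally, take $\exists P\,\exists Q\ \mathrm{Diff}(P,Q)\wedge\varphi_0(P,Q)$, using the first two entries of $P$ as $a_0$ and $a_1$. This sentence has linear size and is equivalent to $v_0$. ∎

Our main example is the *colour wire* of an equivalence relation $\sigma$ on $D\subseteq C$ with at least two classes. Its signals are the injective $k$-tuples with colour in $D$, labelled by the $\sigma$-class of that colour. Then $\mathrm{Eq}=L_\sigma$, and (W3) follows from the extension property. A suitable $\mathrm{Diff}$ is the conjunction of two colour atoms, and $L_\sigma$ itself can serve as $\mathrm{Copy}$.

## 4 Proof of the main result

From here until Section 6.3, the language $\Gamma$ contains all colours. It therefore q-defines disequality: for colours $c\ne c'$,
$$x\ne y\iff\exists\bar z\ \chi(\bar z,x)=c\wedge\chi(\bar z,y)=c'.$$

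### 4.1 Necessary definitions

Let $\Phi=Q_1x_1\dots Q_nx_n\,\psi$. Its *winning regions* are the relations
$$W_i(x_1,\dots,x_i)=Q_{i+1}x_{i+1}\dots Q_nx_n\,\psi .$$
For $j\ge i$, every tuple of $W_i$ extends to a tuple of $W_j$. A true sentence *forces* $x=y$, for different variables $x$ and $y$, if this equality holds on all tuples of some winning region.

A vertex is *new* if it has not yet been played. A strategy of the EP is *injective* if she always plays new vertices. A *subsentence* is obtained by keeping some of the atoms and deleting the quantifiers of variables that no longer occur.

### 4.2 Triggers

A relation $R(u,v,\bar w)$ is a *trigger* if:

- **(T1)** $R$ contains an injective tuple. If $k=2$, it contains injective tuples with every colour of $\{u,v\}$.
- **(T2)** The relation $R(u,u,\bar w)$, in the variables $u,\bar w$, is nonempty and contains no injective tuple.

For example, $\neg N(w,u)\wedge\neg E(w,v)$ is a trigger in the random graph.

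**Lemma 7** (proved in Section 6.1). *If $\Gamma$ q-defines a trigger, then it q-defines $I$.*

**Lemma 8** (proved in Section 5.1). *Suppose $\Gamma$ q-defines no trigger. Then the EP has an injective winning strategy in every true sentence that forces no equality.*

### 4.3 The colour template

A *minor* of a relation is obtained by identifying and permuting its variables. Let $R'$ be an $r$-ary minor of a relation of $\Gamma$. Its *colour relation* consists of the colourings of $\{1,\dots,r\}$ induced by injective tuples of $R'$. This is a relation on $C$ with one coordinate for each $k$-subset of $\{1,\dots,r\}$.

The *colour template* $\Delta$ is the finite set of all colour relations. It contains every singleton $\{c\}$.

A CSP instance over $\Delta$ is a *tree* if the incidence multigraph of its variables and constraints is a tree. For $\rho\subseteq C^2$ and $B\subseteq C$, write $B+\rho$ for the set of $\rho$-successors of elements of $B$. Write $\rho+B$ for the set of their $\rho$-predecessors.

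We say that $\Delta$ *propagates* if there are a tree, two different variables of it, and disjoint nonempty sets $B,B'\subseteq C$ such that the projection $\rho$ of its solutions onto these variables satisfies
$$B+\rho=B\qquad\text{and}\qquad\rho+B'=B'.$$

**Lemma 9** (proved in Section 6.2). *If $\Delta$ propagates, then $\Gamma$ q-defines $L_\sigma$ for some $\sigma$ with at least two classes.*

Let $d$ be the largest arity in $\Delta$, and put $b=(d|C|)^{4^{|C|}+3}$.

**Lemma 10** (proved in Section 5.2). *If $\Delta$ does not propagate, then every unsatisfiable instance over $\Delta$ has an unsatisfiable subinstance with at most $b$ constraints.*

**Lemma 11** (proved in Section 5.2). *Suppose $\Delta$ does not propagate. If the EP has an injective winning strategy in every subsentence of $\Phi$ with at most $b$ atoms, then she has one in $\Phi$.*

### 4.4 Proof of Theorem 4

The problem is in PSpace, since the game can be played on types and a type has polynomial size. Thus item 1 follows from Theorem 2 and from Lemma 6 applied to the colour wire.

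Consider the following condition.

> $(\star)$ In every true sentence with at most $b$ atoms and no unused variables that forces no equality, the EP has an injective winning strategy.

Suppose $\Delta$ does not propagate and $(\star)$ holds. We claim that the following algorithm decides a sentence $\Phi$.

1. If some subsentence with at most $b$ atoms is false, reject.
2. If some such subsentence forces $x=y$, with $y$ the later variable, replace $y$ by $x$ throughout $\Phi$. Delete the quantifier of $y$ and return to step 1.
3. Otherwise accept.

Step 1 is clearly correct. In step 2 the variable $y$ is existential. Otherwise the UP could play a new vertex for $y$, and the true subsentence would not force the equality. A winning strategy for $\Phi$ also wins the subsentence, so it always plays $y=x$. Hence the replacement preserves truth. Conversely, if the new sentence is true, the EP wins $\Phi$ by copying $x$. Step 3 is correct by $(\star)$ and Lemma 11.

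Each round examines polynomially many sentences of bounded size, and every round except the last removes a variable. Hence $\mathrm{QCSP}(\Gamma)$ is in P.

Under the assumption of item 2, Lemma 9 shows that $\Delta$ does not propagate, and Lemmas 7 and 8 give $(\star)$. This proves item 2.

The same lemmas show that the problem is PSpace-complete whenever $\Delta$ propagates or $(\star)$ fails. It remains to see that both conditions are decidable. Condition $(\star)$ concerns finitely many finite games on types.

For propagation, first compute the subsets of $C$ that trees define at one variable. They form the least family that contains $C$, is closed under intersection, and contains every unary projection of a relation of $\Delta$ whose coordinates are restricted to members of the family. The relations that trees define on two different variables are the compositions of binary projections of such restricted relations. These form a computable subset of the finite set of binary relations on $C$. ∎

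## 5 Finding an injective strategy

### 5.1 Avoiding repeated vertices

We use the following consequence of the extension property. If a vertex occurs exactly once in a tuple, it has a *twin*: a new vertex that can replace it without changing the type of the tuple. The colours of $k$-sets containing both the vertex and its twin can be chosen arbitrarily.

**Lemma 12.** *Suppose $\Gamma$ q-defines no trigger, and $R$ is q-definable.*

1. *Suppose $R$ contains an injective tuple, and $x_1,\dots,x_k$ are different variables of $R$. If $R\wedge\chi(x_1,\dots,x_k)=c$ is nonempty, then it contains an injective tuple.*
2. *If $R$ is nonempty and no equality between different variables holds on all of $R$, then $R$ contains an injective tuple.*

*Proof.* For item 1, put $u=x_k$, take a fresh variable $v$, and consider
$$R\wedge\chi(x_1,\dots,x_{k-1},v)=c .$$
Adding a new vertex to an injective tuple of $R$ shows (T1). Identifying $v$ with $u$ gives the nonempty relation in the statement. Since (T2) must fail, that relation contains an injective tuple.

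For item 2, take a counterexample $R$ of least arity and a variable $p$ of it. The relation $\exists p\,R$ contains an injective tuple. Extend it to $t\in R$. Then $t$ satisfies exactly one equality, say $p=q$.

Among the tuples of $R$ with $p\ne q$, choose $s$ with the most distinct entries. It satisfies some equality $y=y_0$ between different variables, and we may assume $y\notin\{p,q\}$. Add to $R$ the disequalities that hold in $s$, except $p\ne q$. The tuples $s$ and $t$ remain. By the choice of $s$, every remaining tuple with $p\ne q$ has the same equalities as $s$. In particular it satisfies $y=y_0$.

Define $R'(q,v,y,y')$ by existentially quantifying all other variables in
$$R\wedge R[y\mapsto y']\wedge p\ne v .$$
Take $t$, a twin of $t(y)$ for $y'$, and any new vertex for $v$. This shows (T1) for the pair $q,v$. If $v=q$, then $p\ne q$, and so $y=y_0=y'$. This case is realised by $s$. Hence $R'$ is a trigger, a contradiction. ∎

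*Proof of Lemma 8.* For a position $a=(a_1,\dots,a_i)$ and $j\ge i$, obtain $W_j^a$ from $W_j$ by replacing each of $x_1,\dots,x_i$ with the first variable that has the same value in $a$. The EP maintains the following invariant:

> $a\in W_i$, and $W_j^a$ contains an injective tuple for every $j\ge i$.

It holds initially by Lemma 12(2). Playing a new vertex does not change the relations $W_j^a$.

Suppose the EP moves next. The position extends to a tuple of $W_{i+1}$. Hence $W_{i+1}^a$ stays nonempty when we add all the colour atoms that are true in $a$. Adding them one at a time and using Lemma 12(1), we find an injective tuple satisfying them all. After applying an automorphism, this tuple extends the distinct entries of $a$. Its last entry is a new vertex that keeps the position in $W_{i+1}$.

Suppose the UP moves next. The position stays in $W_{i+1}$, so we only need to consider a move that repeats a vertex. Let $x_l$ be the first variable with that value. Fix $j\ge i+1$, and consider $R=W_j^a$ with $u=x_l$ and $v=x_{i+1}$. It contains an injective tuple.

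If $k=2$, the UP could instead have played a new vertex joined to $a_l$ by any colour $c$. That position would also extend to a tuple of $W_j$. By Lemma 12(1), the relation $R\wedge\chi(u,v)=c$ contains an injective tuple. Thus (T1) holds for every $k$.

The actual position extends to a tuple of $W_j$ as well, so identifying $u$ and $v$ in $R$ gives a nonempty relation. Since $R$ is not a trigger, this relation contains an injective tuple. The invariant is preserved.

At the end the position lies in $W_n=\psi$, so the EP wins. ∎

### 5.2 Small obstructions

The first half of the next proof is the tree-cutting argument of [13, Section 6.3]; compare also [8]. The passage from trees to all instances is known for templates with constants [4, Theorem 6.1]. We include a proof to obtain the explicit bound.

We use the sparse incomparability theorem [6, Theorem 5]. It says that every instance over a finite template receives a homomorphism from an instance of arbitrarily large girth that is satisfiable if and only if the original instance is.

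*Proof of Lemma 10.* A false constraint of arity $0$ is an obstruction by itself, so assume that all arities are positive.

*Trees.* Consider an unsatisfiable tree whose proper subinstances are all satisfiable. The branches at a variable define subsets of $C$ with empty intersection, and none of them can be omitted. So each variable occurs in at most $|C|$ constraints.

Let $K_0,e_1,K_1,\dots,e_\ell,K_\ell$ be a path of variables and constraints. For $0<i<\ell$, let $\Psi_i$ be the branch at $K_i$ containing $e_{i+1}$, and let $\Theta_i$ be the rest of the tree. Let $B_i$ and $B_i'$ be the sets of values of $K_i$ in solutions of $\Theta_i$ and of $\Psi_i$, respectively. These sets are nonempty and disjoint.

Suppose $(B_i,B_i')=(B_j,B_j')$ for some $i<j$. Let $\rho$ be the relation that the tree $\Psi_i\cap\Theta_j$ defines on $(K_i,K_j)$. Then $B_i+\rho=B_j$ and $\rho+B_j'=B_i'$, so $\Delta$ propagates. Therefore $\ell\le4^{|C|}+1$. Together with the degree bound, this shows that the tree has at most $b$ constraints.

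*All instances.* Let $\mathcal I$ be unsatisfiable. Choose an unsatisfiable instance that maps to $\mathcal I$ and has no cycle through at most $2b+2$ constraints. Let $\mathcal J$ be a minimal unsatisfiable subinstance of it. Fix a constraint $e$ of $\mathcal J$ and an assignment $f$ satisfying all its other constraints.

Call two constraints adjacent if they share a variable. The constraints at distance at most $b$ from $e$ form a tree. For each variable $K$ of this tree that also occurs outside it, add the constraint $K=f(K)$. The resulting tree is unsatisfiable, since a solution could be completed by $f$ to a solution of $\mathcal J$.

Take a minimal unsatisfiable subinstance of this tree. It contains $e$, because $f$ satisfies everything else. It is connected and has at most $b$ constraints. The added constraints are at distance $b+1$ from $e$, so it contains none of them. By minimality it equals $\mathcal J$. The image of $\mathcal J$ in $\mathcal I$ is the required subinstance. ∎

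*Proof of Lemma 11.* As in [13, Section 5.3], we encode strategies as solutions of an exponentially large CSP instance. Here its variables stand for colours.

A *script* for $x_1,\dots,x_i$ gives one instruction for each universal variable among them. Call a variable *original* if it is existential or is instructed to be new. An instruction is one of the following:

- copy a specified earlier original variable;
- play a new vertex, with specified colours on the $k$-sets that it forms with earlier original variables.

Against an injective strategy, the script determines all equalities in the play.

The instance $\mathcal I(\Phi)$ has a variable $(h,K)$ whenever $h$ is a script for $x_1,\dots,x_i$ and $K$ is a $k$-set of original variables with last member $x_i$. If $x_i$ is universal, a singleton constraint fixes $(h,K)$ to the colour that $h$ specifies.

For every complete script $h$ and every atom of $\Phi$, replace each copied variable by its original. This gives a minor applied to different original variables. Impose its colour relation on the variables $(h',K)$, where $K$ ranges over the $k$-subsets of its scope and $h'$ is $h$ truncated at the last member of $K$.

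A solution of $\mathcal I(\Phi)$ tells the EP how to colour each new vertex, and the extension property lets her do so. Conversely, given an injective winning strategy, fix one way for the UP to carry out each instruction in each position. The resulting colours form a solution. So $\mathcal I(\Phi)$ is satisfiable exactly when the EP has an injective winning strategy.

Suppose it is unsatisfiable. By Lemma 10, it stays unsatisfiable when we keep the prefix of $\Phi$ and only a suitable set of at most $b$ atoms. But the EP has an injective winning strategy in the corresponding subsentence. She can use it with the full prefix: at each move she picks a new vertex of the prescribed type over the relevant earlier vertices. This is a contradiction. ∎

### 5.3 A P-complete language

In the random graph, let
$$T(p,q,u,v)=\neg N(p,q)\wedge(p=q\to u=v),\qquad \Gamma=\{E,N,T\}.$$

To decide a sentence, repeatedly identify different variables $u,v$ that occur in an atom $T(p,p,u,v)$, rejecting if the later one is universal. Then call a pair of different variables *positive* if it occurs in an $E$-atom or as the first two arguments of a $T$-atom. Call it *negative* if it occurs in an $N$-atom. Reject in each of the following cases:

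- an $E$-atom or $N$-atom repeats a variable;
- the later variable of a positive or negative pair is universal;
- some $y$ forms a positive pair with an earlier $x$ and a negative pair with an earlier $x'$, where $x,x'$ are the same variable or the later of them is universal.

In each case the UP wins immediately; in the last he makes $x=x'$. Otherwise the EP wins by playing new vertices adjacent exactly to their earlier positive partners. So the problem is in P.

For hardness, take a monotone circuit. Give each gate $g$ existential variables $l_g,m_g,r_g$, with $l_g$ and $r_g$ the same variable if $g$ is a true input. For each input $g$ of an OR-gate $h$, add $T(l_g,r_g,l_h,r_h)$. For an AND-gate $h$ with inputs $g,g'$, add $T(l_g,r_g,l_h,m_h)$ and $T(l_{g'},r_{g'},m_h,r_h)$.

These atoms force $l_g=r_g$ exactly for the true gates, and the classes of forced equalities can be mapped injectively into a clique. After adding $E(l_o,r_o)$ for the output gate $o$, the sentence is true exactly when the circuit outputs false.

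## 6 Hardness Claims

### 6.1 From a trigger to $I$

*Proof of Lemma 7.* Let $R(u,v,\bar w)$ be a trigger. Among its tuples with $u=v$, choose $s$ with the most distinct entries. Add to $R$ all disequalities that hold in $s$. This preserves (T1), and now every tuple with $u=v$ has the same equalities as $s$. By (T2), these include $y=y_0$ for some $y$ in $\bar w$ and some other variable $y_0$ in $(u,\bar w)$.

Define $S(u,v,y,y')$ by existentially quantifying all other variables in $R\wedge R[y\mapsto y']$. It has two properties.

- **(S1)** If $u=v$, then $y=y'$. Moreover, $S$ contains a tuple with $u=v$.
- **(S2)** For any distinct values of $u,v$, the relation $S$ contains an injective tuple extending them. If $k=2$, the colour of $\{y,y'\}$ can be prescribed. It also contains an extension with $y=y'\notin\{u,v\}$.

For (S2), use (T1) and give $y'$ either a twin of the value of $y$ or that value itself.

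We claim that
$$I(x,y,z)=\exists p\,\exists p'\,\exists q\,\exists q'\ S(x,y,p,p')\wedge S(p,p',q,q')\wedge S(q,q',y,z).$$

Suppose $x\ne y$, and let $p,p',q,q'$ be four new points. By (S2), we can colour the three scopes in turn so that all three atoms hold. If $k=2$, we can do this consistently on $\{p,p'\}$ and $\{q,q'\}$, keeping the actual colours of $\{x,y\}$ and, when $y\ne z$, of $\{y,z\}$. Any two of the three scopes and the set $\{x,y,z\}$ share at most two points. Hence the colourings are compatible, and the extension property makes the formula true.

Suppose $x=y$. Then (S1) forces $p=p'$, $q=q'$ and $y=z$. It remains to satisfy the formula when $x=y=z$. If $S$ contains a constant tuple, give all variables the same value. Otherwise $S$ contains a tuple $(a,a,a',a')$ with $a\ne a'$. Choose $p=p'$ and $q=q'$ so that $(x,p)$, $(p,q)$ and $(q,x)$ all have the type of $(a,a')$. ∎

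### 6.2 From propagation to a wire

*Proof of Lemma 9.* Let the tree $\mathcal M$, its variables $K\ne K'$, and $\rho,B,B'$ witness propagation. Choose $\ell\ge k$ such that the relational power $\tau=\rho^\ell$ satisfies $\tau\circ\tau=\tau$. Put
$$D=\{c:(c,c)\in\tau\},\qquad\sigma=\tau\cap\tau^{-1}.$$
Then $\sigma$ is an equivalence relation on $D$.

Every element of $B$ has a $\rho$-predecessor in $B$, and every element of $B'$ has a $\rho$-successor in $B'$. So both sets contain $\rho$-cycles, and hence both meet $D$. Since $B+\tau=B$, the relation $\sigma$ has at least two classes.

We now turn a tree over $\Delta$ into a conjunction over $\Gamma$, representing each of its variables by a $k$-set of vertex variables. Order the constraints so that each one after the first shares exactly one variable with the earlier ones. Replace a constraint coming from an $r$-ary minor $R'$ by the atom $R'$ on $r$ different vertex variables, together with all disequalities between them. For each constraint after the first, $k$ of these variables are taken from the $k$-set representing the shared variable, and the other $r-k$ are fresh. Any bijection may be used for this gluing, because colours belong to unordered sets.

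The $k$-subsets of the scopes then correspond bijectively to the variables of the tree. Every satisfying assignment of the conjunction gives a solution of the tree. Conversely, every solution comes from an injective satisfying assignment, by the extension property.

Apply this construction to a chain of $\ell$ copies of $\mathcal M$, which defines $\tau$ between its ends. In each copy, some vertex variable representing $K$ is absent from the set representing $K'$. While the current end of the chain still contains a variable of the initial $k$-set, glue the next copy so that such a variable occupies this position. Since $\ell\ge k$, the two ends of the chain are disjoint. Quantifying all other variables existentially gives a formula $\mu(P,Q)$.

Put
$$\mathrm{Copy}(P,Q)=\exists F\,\exists F'\ \mu(P,F)\wedge\mu(F,Q)\wedge\mu(Q,F')\wedge\mu(F',P).$$
This implies $(\chi(P),\chi(Q))\in\sigma$, which is (W1) for the colour wire.

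For (W2), take disjoint injective tuples $P,Q$ with $\sigma$-equivalent colours. Give $F$ the colour of $Q$, and give $F'$ the colour of $P$. Each copy of $\mu$ then has an injective solution. Two copies share either no variables or exactly one of $P,F,Q,F'$, and no copy involves both $P$ and $Q$. So the four colourings are compatible with each other and with the colouring of $P\cup Q$. Thus $\mathrm{Copy}(P,Q)$ holds.

By Lemma 6, $\Gamma$ q-defines $\mathrm{Eq}=L_\sigma$. ∎

### 6.3 Classification for cores

*Switching* a graph at a set of vertices complements all pairs between that set and the other vertices.

Thomas [12] proved that a graph language has one of five automorphism groups. One is the full symmetric group. For the other four, two injective tuples lie in the same orbit exactly when their labelled graphs are, respectively:

1. equal;
2. equal up to complementation;
3. equal up to switching;
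4. equal up to switching and complementation.

*Proof of Theorem 5.* Since $\Gamma$ is a core, every orbit of injective tuples is q-definable. Any equality atoms in its definition can be eliminated by substitution.

If the group is the full symmetric group, then $\Gamma$ is an equality language defining $\ne$. It is not positive, since nonempty positive relations contain all constant tuples. So Theorem 2 applies.

In case 1 the relations $E$ and $N$ are orbits, and Theorem 3 applies. In the other three cases we build a wire, so that the problem is PSpace-complete by Lemma 6.

*Case 2.* Label injective pairs by their colour. Let $\mathrm{Copy}$ be the orbit of an independent $4$-tuple, which consists of the independent tuples and the cliques. Let $\mathrm{Diff}$ be the orbit of an injective tuple $(P,Q)$ with $P$ an edge and $Q$ a non-edge. Conditions (W1)–(W4) are immediate.

In cases 3 and 4, label an injective triple by the parity of its number of edges. Two labelled triples are equal up to switching exactly when their parities agree. For (W3), choose a new vertex $z'$ adjacent to $x\in X$ exactly when $f(x)$ is odd. Then choose a new vertex $z$ with no neighbours in $X\cup\{z'\}$. For $\mathrm{Diff}$, take the orbit of an injective tuple $(P,Q)$ with $P$ even and $Q$ odd.

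*Case 3.* The set $\mathrm{Even}$ of even triples is an orbit. Let $\mathrm{Copy}(p_1,p_2,p_3,q_1,q_2,q_3)$ be the conjunction of the atoms $\mathrm{Even}(p_i,q_i,w)$, where $i\in\{1,2,3\}$ and $w$ ranges over the other four variables.

Every set of four vertices contains an even number of odd triples. So replacing $p_i$ by $q_i$, one index at a time, preserves the parity. This gives (W1). For (W2), switch $Q$ to become a copy of $P$. Colour the pairs between them so that each $q_i$ is a non-adjacent twin of $p_i$, and switch back.

*Case 4.* Let $\mathrm{Copy}$ be the orbit of an independent $6$-tuple. All triples of a tuple in this orbit have the same parity, which gives (W1). For (W2) with even $P$ and $Q$, switch both to independent triples, put no edges between them, and switch back. For odd $P$ and $Q$, do the same in the complement. ∎

## References

[1] M. Bodirsky and H. Chen. Quantified equality constraints. *SIAM Journal on Computing* 39, 2010.

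[2] M. Bodirsky and M. Pinsker. Minimal functions on the random graph. *Israel Journal of Mathematics* 200, 2014. arXiv:1003.4030.

[3] M. Bodirsky and M. Pinsker. Schaefer's theorem for graphs. *Journal of the ACM* 62, 2015. arXiv:1011.2894.

[4] R. Briceño, A. Bulatov, V. Dalmau and B. Larose. Dismantlability, connectedness, and mixing in relational structures. *Journal of Combinatorial Theory, Series B* 147, 2021. arXiv:1901.04398.

[5] R. Fagin. Probabilities on finite models. *Journal of Symbolic Logic* 41, 1976.

[6] T. Feder and M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. *SIAM Journal on Computing* 28, 1998.

[7] E. Grandjean. Complexity of the first-order theory of almost all finite structures. *Information and Control* 57, 1983.

[8] B. Larose and P. Tesson. Universal algebra and hardness results for constraint satisfaction problems. *Theoretical Computer Science* 410, 2009.

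[9] A. Mottet, T. Nagy and M. Pinsker. An order out of nowhere: a new algorithm for infinite-domain CSPs. ICALP 2024. arXiv:2301.12977.

[10] J. Rydval, Ž. Semanišinová and M. Wrona. Identifying tractable quantified temporal constraints within Ord-Horn. ICALP 2024. arXiv:2402.09187.

[11] T. J. Schaefer. The complexity of satisfiability problems. STOC 1978.

[12] S. Thomas. Reducts of the random graph. *Journal of Symbolic Logic* 56, 1991.

[13] D. Zhuk. $\Pi_2^P$ vs PSpace dichotomy for the quantified constraint satisfaction problem. FOCS 2024. arXiv:2404.03844.

[14] D. Zhuk and B. Martin. QCSP monsters and the demise of the Chen conjecture. *Journal of the ACM* 69, 2022.

[15] D. Zhuk, B. Martin and M. Wrona. The complete classification for quantified equality constraints. SODA 2023. arXiv:2104.00406.
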